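\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[textwidth=380pt,textheight=615pt]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\ct{\operatorname{ct}}
\newcommand\ord{\operatorname{ord}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\Tcan{\mathcal{T}_{3}^{\textup{can}}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}

\begin{document}
\title{Threefold canonical thresholds via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of two theorems of J.-J. Chen: threefold canonical
thresholds satisfy the ascending chain condition, and those strictly between
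$\frac12$ and $1$ are $\frac45$ and the numbers $\frac12+\frac1n$ with
$n\ge3$. The proof does not use the classification of divisorial contractions.
It writes the threshold as a ratio of two intersection numbers and evaluates
them by Reid's Riemann--Roch formula.
\end{abstract}

\section{Introduction}

The Sarkisov program factors a birational map between Mori fiber spaces by
repeatedly extracting the worst singularity of a linear system. The invariant
that singles out this singularity is the canonical threshold. For a variety $X$
with canonical singularities and a nonzero effective integral $\bQ$-Cartier
divisor $S$ on $X$, it is
\[
\ct(X,S)=\sup\{\lambda\ge 0\mid (X,\lambda S)\text{ is canonical}\}.
\]
Corti \cite{Corti} observed that the ascending chain condition (ACC) for these
numbers would quickly give the termination of the program in dimension three.
The ACC holds for log canonical thresholds in every dimension \cite{HMX14}, and
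the same is expected here (see \cite{Prok08}).

\begin{conj}
For every $n$, the set $\mathcal{T}_n^{\textup{can}}$ of all $\ct(X,S)$ with
$\dim X=n$ satisfies the ACC.
\end{conj}

J.-J. Chen \cite{Chen19} settled the case $n=3$ and determined the upper part
of the set. This note gives new proofs of both of his theorems.

\begin{thm}\label{ACC}
The ACC holds for $\Tcan$.
\end{thm}

\begin{thm}\label{interval}
We have
\[
\Tcan\cap\left(\tfrac12,1\right)
=\left\{\tfrac12+\tfrac1n\right\}_{n\ge3}\cup\left\{\tfrac45\right\}.
\]
\end{thm}

Before \cite{Chen19}, Prokhorov \cite{Prok08} had shown that $\Tcan$ misses
$(\frac56,1)$, and Stepanov \cite{Stepanov} had proved the ACC for smooth $X$.
Later Chen \cite{Chen22} and Han, Liu and Luo \cite{HLL22} extended
Theorem~\ref{ACC} to pairs and found the accumulation points, and Chen, Chen
and Wu \cite{CCW24} determined the whole set $\Tcan$. All the proofs of
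Theorem~\ref{ACC} known to us rest on Kawakita's classification of divisorial
contractions (see \cite{Kawakita01,Kawakita05}). The proofs in
\cite{Chen19,CCW24}, for instance, compare weighted blow ups separately over
smooth, $cA$, $cA/n$, $cD$ and $cD/2$ points.

We treat all points at once. Put
\[
\aleph_4=\left\{\tfrac am \;\middle|\; a,m\in\bZ_{>0},\ a\le4\right\}.
\]
Let $\cC$ be the set of $c\in(0,1]$ for which there are positive integers
$r_1,r_2,N$ and integers $0\le l_1,l_2\le 1/c$ with
\begin{equation}\label{key}
\frac{1/c-l_1}{r_1}+\frac{1/c-l_2}{r_2}=N.
\end{equation}

\begin{thm}\label{main}
We have $\Tcan\subseteq\{0\}\cup\aleph_4\cup\cC$.
\end{thm}

Theorem~\ref{ACC} follows in a few lines, because the left side of \eqref{key}
decreases when $c$, $r_1$ and $r_2$ increase. Theorem~\ref{interval} follows by
solving \eqref{key} for $\frac12<c<1$ and giving examples.

Here is the idea behind Theorem~\ref{main}. Let $Y\to X$ be a divisorial
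contraction computing $c=\ct(X,S)$. Suppose that its exceptional divisor $E$
maps to a point, and let $S_Y$ be the strict transform of $S$. Then
\[
c=\frac{K_Y\cdot E^2}{-S_Y\cdot E^2}.
\]
Riemann--Roch expresses the numerator through the basket of $Y$. It also gives
the denominator modulo $\bZ$, once we know the local classes
$S_Y\sim-l_jK_Y$ at the non-Gorenstein points. Finally $l_j\le1/c$, because
$(Y,cS_Y)$ is canonical. Neither the type nor the index of the point of $X$
enters the argument.

Several ingredients have earlier sources. The formula for the numerator and
the resulting short list of baskets are Kawakita's. They are the first,
numerical, step of his classification \cite{Kawakita01,Kawakita05}, and we
reprove what we need. He also used differences of the Riemann--Roch formula to
bound the denominator of $E^3$. Prokhorov \cite[Lemma 4.2]{Prok08} used a
divisor of minimal discrepancy to find the local class of $S$ on $X$ when
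$c>\frac12$, and the auxiliary weights of \cite{Chen19,CCW24} come from such
divisors over $Y$. The new step is the congruence for $S_Y\cdot E^2$
(Lemma~\ref{congruence}), which together with the bound on the $l_j$ makes an
explicit description of the contraction unnecessary.

Section~\ref{notation} collects the standard results that we use.
Section~\ref{basket} proves Theorem~\ref{main}, and Section~\ref{setC} studies
the set $\cC$. In Section~\ref{summary} we deduce Theorems~\ref{ACC}
and~\ref{interval}, and also recover the description of $\Tcan$ and of its
accumulation points.

\section{Notations and conventions}\label{notation}

Varieties are normal and quasi-projective over $\bC$, and our terminology is
that of \cite{KM98}. In particular, a pair is canonical if every exceptional
divisor over it has non-negative discrepancy. If $S$ has a component of
multiplicity $k$, then blowing up a general curve in that component shows that
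$\ct(X,S)\le\frac1k$. The index of a point $Q\in Y$ is the least $n\ge1$ such
that $nK_Y$ is Cartier at $Q$. For a Weil divisor $D$ on a projective variety
$Y$ we write $\chi(D)=\chi(Y,\cO_Y(D))$.

Besides the minimal model program and Kawamata--Viehweg vanishing, the proof of
Theorem~\ref{main} uses the following two classical theorems on terminal
singularities.

\begin{thm}[Kawamata]\label{Kawamata}
Let $Q$ be a point of index $n$ on a $\bQ$-factorial terminal threefold $Y$.
\begin{enumerate}
\item \cite[Corollary 5.2]{Kaw88} For each Weil divisor $D$ there is an integer
$i$ such that $D-iK_Y$ is Cartier at $Q$.
\item \cite{Kaw93} If $n>1$, some prime divisor over $Y$ has center $Q$ and
discrepancy $\frac1n$.
\end{enumerate}
\end{thm}

\begin{thm}[{Reid \cite[Theorem 10.2]{YPG}}]\label{Reid}
Let $Y$ be a projective $\bQ$-factorial terminal threefold, and put $K=K_Y$.
There is a finite family of pairs of coprime integers $(r_j,b_j)$ with
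$r_j\ge2$, called the basket of $Y$, with the following property. Each pair is
attached to a non-Gorenstein point $Q_j$ of $Y$ (the $Q_j$ need not be
distinct). If $D$ is a Weil divisor and $D-i_jK$ is Cartier at $Q_j$ for every
$j$, then
\begin{equation}\label{RR}
\chi(D)=\chi(0)+\frac{D(D-K)(2D-K)}{12}+\frac{D\cdot c_2(Y)}{12}
+\sum_j\gamma_j(i_j).
\end{equation}
Here $\gamma_j\colon\bZ\to\bQ$ is determined by $\gamma_j(0)=0$ and
\begin{equation}\label{gamma}
\gamma_j(i+1)-\gamma_j(i)=\beta_j(ib_j)-\frac{r_j^2-1}{12r_j},
\qquad
\beta_j(k)=\frac{\bar k(r_j-\bar k)}{2r_j},
\end{equation}
where $\bar k\in\{0,\dots,r_j-1\}$ is the residue of $k$ modulo $r_j$.
\end{thm}

We also need a contraction that computes the threshold. The construction is
Corti's \cite[(2.10)]{Corti}, and we include it for completeness.

\begin{prop}\label{extraction}
Let $c\in\Tcan$ with $c>0$ and $1/c\notin\bZ$. Then there are a birational
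morphism $\sigma\colon Y\to X$ of projective $\bQ$-factorial terminal
threefolds and an effective integral divisor $S$ on $X$, with strict transform
$S_Y$, such that:
\begin{enumerate}
\item the exceptional locus of $\sigma$ is a prime divisor $E$, its image is a
point $P$, and $-E$ is $\sigma$-ample;
\item $K_Y+cS_Y=\sigma^*(K_X+cS)$;
\item $(Y,cS_Y)$ is canonical near $E$, and $Y$ is smooth outside $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $c=\ct(X,S)$, and let $g\colon X'\to X$ be a crepant $\bQ$-factorial
terminal model. As $c>0$, no $g$-exceptional divisor occurs in $g^*S$. Hence
$\ct(X',g^*S)=c$, and we may assume that $X$ is $\bQ$-factorial and terminal.

Since $1/c\notin\bZ$, the coefficients of $cS$ are less than $1$. Thus
$(X,cS)$ is klt, and by the maximality of $c$ some exceptional divisor has
discrepancy $0$ with respect to it. By \cite[Corollary 1.4.3]{BCHM} there is a
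projective birational morphism $W\to X$, with $W$ $\bQ$-factorial, that
extracts exactly the exceptional divisors of discrepancy $0$. Then $W$ is
terminal.

Run a $K_W$-minimal model program over $X$. Since $X$ is terminal, the
negativity lemma shows that the final model is small over $X$. Since $X$ is
$\bQ$-factorial, that model is $X$ itself. The last step is therefore a
divisorial contraction $\sigma\colon Y\to X$. Its exceptional divisor $E$ comes
from $W$, so (2) holds and $(Y,cS_Y)$ is canonical. The divisor $-E$ is
$\sigma$-ample because $-K_Y$ is.

Suppose that $\sigma(E)$ is a curve. Over its generic point $X$ and $Y$ are
regular and $-K_Y$ is relatively ample, so there $\sigma$ is the blow up of the
curve. Then (2) gives $1/c=\ord_ES\in\bZ$, a contradiction. So $\sigma(E)$ is a
point $P$.

Finally, replace $X$ by a projective compactification of a small neighborhood
of $P$, resolve the singularities other than $P$, and extend $S$ by taking its
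closure. The morphism $\sigma$ extends as an isomorphism away from $P$.
\end{proof}

\section{Canonical thresholds and the basket}\label{basket}

Throughout this section $c$ and $\sigma\colon Y\to X$ are as in
Proposition~\ref{extraction}. We write $K=K_Y=\sigma^*K_X+aE$, where $a$ is a
positive rational number. Since $-E|_E$ is ample and $\sigma(E)$ is a point,
\begin{equation}\label{ratio}
A:=K\cdot E^2=aE^3>0
\qquad\text{and}\qquad
-S_Y\cdot E^2=A/c.
\end{equation}

Let $(r_j,b_j)$ be a member of the basket of $Y$, and let $n_j$ be the index of
the point $Q_j\in E$. Theorem~\ref{Kawamata}(1) provides integers $e_j$ and
$l_j$, with $0\le l_j<n_j$, such that
\[
E-e_jK\quad\text{and}\quad S_Y+l_jK\quad\text{are Cartier at }Q_j.
\]
Let $v_j$ be the integer with $0\le v_j\le r_j/2$ and
$v_j\equiv\pm e_jb_j\pmod{r_j}$.

\begin{lem}\label{local}
We have $l_j\le1/c$ for every $j$.
\end{lem}

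\begin{proof}
Let $F$ be a divisor over $Q_j$ of discrepancy $1/n_j$, and put
$\mu=\ord_FS_Y\ge0$. The Cartier divisor $S_Y+l_jK$ has integral order along
$F$, so $\mu-l_j/n_j\in\bZ$. As $0\le l_j/n_j<1$, this gives $\mu\ge l_j/n_j$.
On the other hand $c\mu\le1/n_j$, because $(Y,cS_Y)$ is canonical at $Q_j$.
\end{proof}

\begin{lem}[Kawakita]\label{numerator}
We have $\displaystyle K\cdot E^2=2-\sum_j\frac{v_j(r_j-v_j)}{r_j}$.
\end{lem}

\begin{proof}
By \eqref{RR} and \eqref{gamma},
\[
\chi(D+K)-\chi(D)=\tfrac12K\cdot D^2+\sum_j\beta_j(i_jb_j)+C,
\]
where $C$ does not depend on $D$. Subtracting the case $D=0$ from the case
$D=-E$ gives
\begin{equation}\label{four}
\bigl(\chi(0)-\chi(-E)\bigr)-\bigl(\chi(K)-\chi(K-E)\bigr)
=\tfrac12K\cdot E^2+\sum_j\frac{v_j(r_j-v_j)}{2r_j}.
\end{equation}
For $D=0,\,-E,\,K,\,K-E$ the divisor $D-K$ is $\sigma$-nef, and $\sigma$ is
birational. Kawamata--Viehweg vanishing
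\cite[Theorem 1-2-5, Remark 1-2-6]{KMM87} shows that $R^i\sigma_*\cO_Y(D)=0$
for $i>0$, so $\chi(D)=\chi(X,\sigma_*\cO_Y(D))$.

Now $\sigma_*\cO_Y=\cO_X$, and $\sigma_*\cO_Y(-E)$ is the ideal of $P$. Hence
$\chi(0)-\chi(-E)=1$. A local section of $\cO_X(K_X)$, viewed as a $3$-form on
$Y$, vanishes along $E$ to an integral order which is at least $a>0$. Hence
$\sigma_*\cO_Y(K-E)=\sigma_*\cO_Y(K)=\cO_X(K_X)$, and $\chi(K)=\chi(K-E)$.
So the left side of \eqref{four} equals $1$.
\end{proof}

\begin{lem}\label{congruence}
We have $\displaystyle -S_Y\cdot E^2\equiv\sum_j\frac{l_jv_j^2}{r_j}\pmod\bZ$.
\end{lem}

\begin{proof}
The number $k(r_j-k)/(2r_j)$ changes by the integer $-k$ when $k$ is replaced
by $k+r_j$. It is therefore congruent to $\beta_j(k)$ modulo $\bZ$ for all
$k\in\bZ$. By \eqref{gamma}, the function $\gamma_j$ agrees modulo $\bZ$ with a
cubic polynomial whose leading coefficient is $-b_j^2/(6r_j)$.

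For a function $\Phi$ of a Weil divisor $D$, put
$\Delta_G\Phi(D)=\Phi(D+G)-\Phi(D)$. Apply $\Delta_{-S_Y}\Delta_E\Delta_E$ to
\eqref{RR}. The left side becomes an integer. The polynomial part of the right
side has cubic term $D^3/6$, so it becomes $-S_Y\cdot E^2$. Adding $-S_Y$ or
$E$ to $D$ adds $l_j$ or $e_j$ to $i_j$, respectively. So, modulo $\bZ$, the
term $\gamma_j(i_j)$ becomes
\[
-\frac{b_j^2}{r_j}\,l_je_j^2\equiv-\frac{l_jv_j^2}{r_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c\in\Tcan$ be positive. If $1/c\in\bZ$, then $c\in\aleph_4$. Otherwise we
are in the setting above. Discard the indices $j$ with $v_j=0$. By
\eqref{ratio} and Lemmas~\ref{numerator} and~\ref{congruence}, there is an
integer $N$ such that
\begin{equation}\label{two}
0<A=2-\sum_j\frac{v_j(r_j-v_j)}{r_j},
\qquad
\frac Ac=N+\sum_j\frac{l_jv_j^2}{r_j}.
\end{equation}
Let $R$ be the product of the $r_j$. Both $RA$ and $RA/c$ are positive
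integers, so $c\in\aleph_4$ whenever $RA\le4$.

From $r_j\ge2v_j$ we get $v_j(r_j-v_j)/r_j\ge v_j/2$, and hence
$\sum_jv_j\le3$. Unless there are at most two indices and all $v_j$ equal $1$,
we are in one of the following cases, up to order.
\[
\begin{array}{c|c|c}
(v_j) & A & RA\\ \hline
(2) & 4/r_1 & 4\\
(3) & 9/r_1-1 & 9-r_1\\
(2,1) & 4/r_1+1/r_2-1 & 4-(r_1-4)(r_2-1)\\
(1,1,1) & 1/r_1+1/r_2+1/r_3-1 & 4-(r_1-2)(r_2-2)
\end{array}
\]
In the last row $A>0$ forces one of the $r_j$ to be $2$, and we have taken
$r_3=2$. Since $r_j\ge2v_j$, every row has $RA\le4$.

In the remaining case, add dummy indices with $(r_j,v_j,l_j)=(1,1,0)$ until
there are exactly two. This does not affect \eqref{two}, which now reads
\[
A=\frac1{r_1}+\frac1{r_2},\qquad \frac Ac=N+\frac{l_1}{r_1}+\frac{l_2}{r_2}.
\]
Eliminating $A$ gives \eqref{key}. As $1/c\notin\bZ$, Lemma~\ref{local} gives
$l_j<1/c$, so $N>0$. Thus $c\in\cC$.
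\end{proof}

\section{Canonical thresholds in $\cC$}\label{setC}

\begin{prop}\label{CACC}
The ACC holds for $\cC$.
\end{prop}

\begin{proof}
Suppose that $c_1<c_2<\cdots$ lie in $\cC$, and choose a solution of
\eqref{key} for each $c_k$. The integers $l_1,l_2,N$ lie between $0$ and
$2/c_1$. After passing to a subsequence they are independent of $k$, and $r_1$
and $r_2$ are non-decreasing in $k$. The numerators $1/c_k-l_i$ are
non-negative and strictly decreasing. So the left side of \eqref{key} strictly
decreases while the right side is constant, which is absurd.
\end{proof}

For the next two propositions we rewrite \eqref{key} as
\begin{equation}\label{fraction}
c=\frac sm,\qquad s=r_1+r_2,\qquad m=Nr_1r_2+l_1r_2+l_2r_1.
\end{equation}

\begin{prop}\label{Cinterval}
If $c\in\cC\setminus\aleph_4$ and $\frac12<c<1$, then $c=\frac12+\frac1n$ for
an integer $n\ge3$.
\end{prop}

\begin{proof}
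We have $l_1,l_2\in\{0,1\}$ and $s\ge5$, and we may assume $r_1\le r_2$. Put
\[
d=2s-m=(2-l_1-Nr_1)\,r_2+(2-l_2)\,r_1.
\]
Then $0<d<s$ and $c=\frac12+\frac d{2m}$. It suffices to show that
$d\in\{1,2,4\}$. Indeed, $d$ then divides $2m=4s-2d$, and $n=2m/d$ exceeds $2$
because $c<1$.

If $r_1=1$, then $d$ and $2-l_2$ both lie in $[1,r_2]$ and are congruent modulo
$r_2$. So $d=2-l_2\in\{1,2\}$.

If $r_1\ge2$, then
\[
d\le 2r_1+2r_2-r_1r_2=4-(r_1-2)(r_2-2)\le4,
\]
and we only have to exclude $d=3$. When $r_1=2$, an odd $d$ requires $l_1=1$,
and then $d\le4-r_2\le2$. When $r_1\ge3$, the value $d=3$ requires
$r_1=r_2=3$, and then $c=\frac69\in\aleph_4$.
\end{proof}

The elements of $\cC$ are the log canonical thresholds of some plane curves
from Kuwata's list \cite{Kuwata}. They are realized as canonical thresholds in
\cite{CCW24}, and in \cite[Theorem 3.6]{Stepanov} when $l_1=l_2=0$. Inversion
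of adjunction gives a quick way to see this.

\begin{prop}\label{examples}
Every $c\in\cC$ equals $\ct(\bC^3,S)$ for some surface $S\subset\bC^3$.
\end{prop}

\begin{proof}
With the notation of \eqref{fraction}, put
\[
g=x^{l_1}y^{l_2}(x^{Nr_1}+y^{Nr_2}),\qquad S=(g+z^m=0).
\]
The blow up of $\bC^3$ with weights $(r_2,r_1,1)$ has discrepancy $s$, and $S$
has multiplicity $m$ along its exceptional divisor. So $\ct(\bC^3,S)\le c$.

For the converse, let $H=(z=0)$. Blow up $H\simeq\bC^2$ with weights
proportional to $(r_2,r_1)$. In the crepant pull-back of $(H,cS|_H)$, the
exceptional curve has coefficient $1$, the two axes have coefficients
$cl_1,cl_2\le1$, and the components of $x^{Nr_1}+y^{Nr_2}=0$ have coefficient
$c\le1$. These components are smooth and disjoint from each other and from the
axes, and they meet the exceptional curve transversally at smooth points of the
surface. A toric surface with its boundary is log canonical, so it follows that
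$(H,cS|_H)$ is log canonical.

By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(\bC^3,H+cS)$
is log canonical near $H$. An exceptional divisor $F$ with center in $H$
therefore has discrepancy at least $-1+\ord_FH\ge0$ with respect to
$(\bC^3,cS)$. Outside $H$ the surface $S$ is smooth, and $c\le1$. Hence
$(\bC^3,cS)$ is canonical.
\end{proof}

\section{Summary and open problems}\label{summary}

\begin{proof}[Proof of Theorem~\ref{ACC}]
The set $\aleph_4$ has only finitely many elements above any positive number,
so it satisfies the ACC. So does $\cC$, by Proposition~\ref{CACC}. Now apply
Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interval}]
The elements of $\aleph_4\cap(\frac12,1)$ are $\frac45$ and
$\frac34,\frac23,\frac35,\frac47$. The last four equal $\frac12+\frac1n$ for
$n=4,6,10,14$. Theorem~\ref{main} and Proposition~\ref{Cinterval} thus give the
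inclusion $\subseteq$.

Conversely, for $n\ge3$ the number $\frac12+\frac1n$ solves \eqref{key} with
$(r_1,r_2)=(2,n)$, $l_1=l_2=0$ and $N=1$. It is a threshold by
Proposition~\ref{examples}. The value $\frac45$ is attained by Prokhorov's
example \cite[Example 3.11]{Prok08}:
\[
X=(x^2+y^3+z^7+tz=0)\subset\bC^4,\qquad S=X\cap(t=0).
\]
The blow up $Y\to X$ with weights $(3,2,1,5)$ has discrepancy $4$, and $S$ has
multiplicity $5$. The only singular point of $Y$ is terminal of type
$\frac15(3,2,-1)$, and $S_Y$ is smooth and avoids it. So $(Y,\frac45S_Y)$ is
canonical and $\ct(X,S)=\frac45$.
\end{proof}

The same results give the description of $\Tcan$ in \cite{CCW24}, with a
different parametrization, and the accumulation points found in
\cite{Chen22,HLL22}.

\begin{cor}
We have $\Tcan=\{0,\frac45\}\cup\cC$. The accumulation points of $\Tcan$ are
$0$ and the numbers $\frac1k$ with $k\ge2$.
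\end{cor}

\begin{proof}
The value $0$ occurs when $S$ contains a curve of Du Val singularities of $X$.
For the first claim it remains to show that
$\aleph_4\cap(0,1]\subseteq\cC\cup\{\frac45\}$. Write an element as $s/m$ with
$s\in\{3,4\}$ and $m\ge s$. In \eqref{fraction} take $(r_1,r_2)=(1,s-1)$ and
$l_1=0$, and let $N$ and $l_2$ be the quotient and remainder of $m$ on division
by $s-1$. Then $N\ge1$, and $l_2\le m/s$ unless $(s,m)=(4,5)$.

Next let distinct elements of $\cC$ converge to $c>0$. Along a subsequence,
$l_1,l_2,N$ are constant and, say, $r_2\to\infty$. By \eqref{key} the integer
$r_1$ converges to $(1/c-l_1)/N$, so $1/c\in\bZ$. Theorem~\ref{interval}
excludes $c=1$. Conversely, $\frac1k+\frac1n\in\cC$ for all $k,n\ge2$.
\end{proof}

We close with two questions. The plane curve in Proposition~\ref{examples} is
built from the numbers $r_j,l_j,N$ alone.

\begin{ques}
Can a plane curve with log canonical threshold $\ct(X,S)$ be constructed
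geometrically from $(Y,E,S_Y)$ when $\ct(X,S)\notin\aleph_4$?
\end{ques}

The vanishing argument in Lemma~\ref{numerator} works in any dimension, whereas
Theorems~\ref{Kawamata} and~\ref{Reid} are special to threefolds.

\begin{ques}
Does an analogue of \eqref{two} give the ACC for fourfold thresholds computed
by contractions whose source has only isolated quotient singularities?
\end{ques}

\end{document}
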